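\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A short proof of non-robustness for universal coding schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V'yugin proved that an arbitrarily slow growth of the randomness deficiency
can destroy the asymptotic optimality of universal compression for
stationary ergodic sources. We give a short elementary proof of his theorem.
The source is an explicit function of independent random bits, and the
required sequence is a typical outcome of the same function after some of
the bits are conditioned. Cutting and stacking, supermartingales and the
ergodic theorem are not needed. The conclusion is also stronger: the
complexity per letter oscillates between $0$ and $1$, in place of $\epsilon$
and $1/4$, and one sequence serves for all universal codes.
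\end{abstract}

\section{Introduction}

A universal code, such as the Lempel--Ziv algorithm \cite{LeZ78}, compresses
almost every output of a stationary ergodic source $P$ down to the entropy
$H$ of the source. For compression by shortest programs there is a pointwise
version of this fact. If $P$ is computable and the randomness deficiency
$d_P(\omega_1\dots\omega_n)$ is bounded, then the Kolmogorov complexity per
letter of $\omega_1\dots\omega_n$ tends to $H$ \cite{Hoc09,Hoy12}.

V'yugin \cite[Theorem~1]{Vyu03} showed that no unbounded nondecreasing
function $\sigma(n)$ can replace the constant bound for all sources at once.
Given $\sigma$ and $0<\epsilon<1/4$, he constructed a stationary ergodic
source with $0<H\le\epsilon$, computable with respect to $\sigma$, and a
sequence whose deficiency is eventually at most $\sigma(n)$, but whose
complexity per letter has upper limit at least $1/4$ and lower limit at most
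$\epsilon$. He had obtained a similar result for Birkhoff's theorem in
\cite{Vyu01}.

The proof in \cite{Vyu03} builds the source by cutting and stacking two
sequences of gadgets, and derives ergodicity from Shields' lemmas on
well-distributed gadgets. The sequence is then built by an induction with
two kinds of steps. A supermartingale estimate controls the deficiency at
each step, and the ergodic theorem supplies the fragments of low complexity.
The later published treatments known to us \cite{Vyu11,Vyu16} also rest on
cutting and stacking.

We keep V'yugin's underlying idea: the source emits rare runs of fair coin
tosses, on time scales so long that $\sigma$ can pay for their rarity. We
realize it differently. Random intervals are placed on the integers
independently, and are filled with coin tosses or with zeros. This gives
$P$, and ergodicity is immediate. Forcing one interval of each scale to
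appear early gives a second, nonstationary measure $Q$. A single inequality
between $P$ and $Q$ then shows that $Q$-almost every sequence has all the
required properties.

The ingredients are classical. Our intervals form a discrete multiscale
version of the Boolean model \cite{MeR96}, and stationary codings of
independent variables were used for counterexamples in universal coding by
Shields and Weiss \cite{ShW95}. The theorem is proved in
Section~\ref{main}, and Section~\ref{codes} gives its consequences for codes.

\section{Complexity and deficiency of randomness}\label{prelim}

Let $\Omega=\{0,1\}^\infty$. We write $l(x)$ for the length of a binary word
$x$ and $\omega^n$ for $\omega_1\dots\omega_n$. For a measure $P$ on
$\Omega$, the number $P(x)$ is the measure of the set of sequences beginning
with $x$. Two words are comparable if one is a prefix of the other.
Logarithms are binary.

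Let $K(x)$ be the plain and $Km(x)$ the monotone Kolmogorov complexity
\cite{LiV97}. Recall that $Km(x)$ is the length of a shortest program on
which a fixed optimal monotone machine prints an extension of $x$. By
monotonicity, programs for incomparable words are incomparable. We use the
following standard bounds, valid for $l(x)\ge2$ and $j\ge 2$:
\begin{gather}
K(x)\le l(x)+O(1),\qquad K(x0^j)\le l(x)+O(\log j),\label{K-upper}\\
Km(x)\le K(x)+O(\log l(x)).\label{K-Km}
\end{gather}
As in \cite{Vyu03}, the {\it deficiency of randomness} is
$$
d_P(x)=-\log P(x)-Km(x).
$$
A measure $P$ is {\it computable with respect to} a function $\sigma$ if
$P(x)$ can be computed to any given accuracy by an algorithm with access to
rational approximations of the values of $\sigma$.

The next proposition is a well-known consequence of Kraft's inequality and
goes back to Levin \cite{Lev73}. Its short proof is given in the Appendix.

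\begin{proposition}\label{typical}
Let $Q$ be any probability measure on $\Omega$, computable or not. For
$Q$-almost every $\alpha$ there is a constant $c$ such that
\begin{equation}\label{typ}
Q(\alpha^n)\ge 2^{-Km(\alpha^n)-c}\quad\mbox{for all }n.
\end{equation}
\end{proposition}

The entropy of a stationary process $X_1X_2\dots$ is
$H=\lim_n\frac1n\mathcal H(X_1\dots X_n)$, where $\mathcal H$ denotes
Shannon entropy. We put $h(p)=-p\log p-(1-p)\log(1-p)$.

\section{Non-robustness of the optimal compression scheme}\label{main}

The following statement contains Theorem~1 of \cite{Vyu03}.

\begin{theorem}\label{thm}
Let $\sigma(n)$ be nonnegative, nondecreasing and unbounded, and let
$\epsilon>0$. There are a stationary ergodic measure $P$, computable with
respect to $\sigma$ and of entropy $0<H\le\epsilon$, and a sequence
$\alpha\in\Omega$ such that
\begin{equation}\label{def}
d_P(\alpha^n)\le\sigma(n)
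\end{equation}
for all sufficiently large $n$, while
\begin{equation}\label{osc}
\limsup_{n\to\infty}\frac{K(\alpha^n)}{n}=1,\qquad
\liminf_{n\to\infty}\frac{K(\alpha^n)}{n}=0.
\end{equation}
\end{theorem}
{\it Proof}. Fix an integer $m\ge2$ so large that
$\delta=\sum_{k\ge m}(k+1)2^{-k}$ satisfies $\delta\le1/2$ and
$h(\delta)\le\epsilon$. The index $k$ will range over the integers $k\ge m$.
By successive search, compute from $\sigma$ positive integers $n_k$ such
that
\begin{equation}\label{scales}
\sigma(n_k)\ge 2k^2,\qquad n_{k+1}\ge kn_k.
\end{equation}

{\it Construction}. Take independent random bits $\xi_t$ and $\eta_{k,i}$,
where $t,i\in\mathbb Z$, with
$$
\Pr\{\xi_t=1\}=\frac12,\qquad \Pr\{\eta_{k,i}=1\}=\frac{2^{-k}}{n_k}.
$$
Whenever $\eta_{k,i}=1$, call the set of integers $(i,\,i+kn_k]$ a
{\it $k$-interval}. The {\it rank} of a position $t$ is the largest $k$ such
that $t$ lies in a $k$-interval; if there is no largest such $k$, the rank
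is $0$. Put
$$
X_t=\begin{cases}\xi_t&\mbox{if the rank of $t$ is odd},\\
0&\mbox{otherwise},\end{cases}
$$
and let $P$ be the distribution of $X_1X_2\dots$.

{\it Properties of the construction}. The vectors
$Z_t=(\xi_t,(\eta_{k,t})_{k\ge m})$ are independent and identically
distributed, and the map from $Z$ to $X$ commutes with the shift. Hence $P$
is stationary and ergodic (see the Appendix).

The interval $(i,i+kn_k]$ meets $[1,n_k]$ exactly when $-kn_k<i<n_k$.
Therefore
\begin{equation}\label{cover}
\Pr\{\mbox{some $k$-interval meets }[1,n_k]\}\le(k+1)2^{-k}.
\end{equation}

To compute $P(x)$ for $l(x)=n$, take a large $k$ with $n_k\ge n$ and delete
all $j$-intervals with $j>k$. By (\ref{cover}), this changes $X_1\dots X_n$
with probability at most $\sum_{j>k}(j+1)2^{-j}=(k+3)2^{-k}$. The new word
is an explicit function of finitely many independent bits with known
rational probabilities. So $P$ is computable with respect to $\sigma$.

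By (\ref{cover}) we have $\Pr\{X_1=1\}\le\delta$, and so
$H\le\mathcal H(X_1)\le h(\delta)\le\epsilon$. Given all the bits $\eta$,
the letters at positions of odd rank are independent fair bits. Hence
$$
\mathcal H(X_1\dots X_n)\ge\mathcal H(X_1\dots X_n\mid\eta)
=n\Pr\{\mbox{the rank of $1$ is odd}\}.
$$
For a fixed odd $k$, position $1$ lies in a $k$-interval with positive
probability. Independently, with probability at least $1-\delta$, it lies in
no $j$-interval with $j>k$. Thus $H>0$.

{\it The conditioned measure}. Consider the events
\begin{align*}
B&=\{\eta_{k,i}=0\mbox{ for all $k$ and all }-kn_k<i<n_k\},\\
A_k&=\{\eta_{k,i}=1\mbox{ for some }n_k\le i<2n_k\}.
\end{align*}
The event $B$ says that, for every $k$, no $k$-interval meets $[1,n_k]$. So
$\Pr(B)\ge1-\delta\ge1/2$ by (\ref{cover}). Also
$$
\Pr(A_k)=1-\left(1-\frac{2^{-k}}{n_k}\right)^{n_k}\ge1-e^{-2^{-k}}
\ge2^{-k-1}.
$$
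The point of the construction is that this bound does not depend on $n_k$.

The events $B,A_m,A_{m+1},\dots$ concern disjoint groups of the bits $\eta$.
Condition each group on its own event, keeping the groups and all the
remaining bits independent. Let $Q$ be the distribution of $X_1X_2\dots$
under this product law. It has two properties.

First, let $l(x)=n\le n_{k+1}$. The word $X_1\dots X_n$ depends only on
$\xi$ and on the bits $\eta_{j,i}$ with $i<n$, so the conditions $A_j$ with
$j>k$ do not affect its distribution. Hence
\begin{equation}\label{compare}
\begin{split}
Q(x)&=\Pr\{X_1\dots X_n=x\mid B\cap A_m\cap\dots\cap A_k\}\\
&\le P(x)\cdot 2\prod_{j=m}^k2^{j+1}\le2^{k^2}P(x).
\end{split}
\end{equation}

Second, on $A_k$ some $k$-interval contains $(2n_k,kn_k]$. On $B$ no
$j$-interval with $j>k$ meets this set, because $kn_k\le n_j$. So all its
positions have rank $k$. Since the bits $\xi$ were not conditioned,
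\begin{equation}\label{runs}
\begin{array}{l}
\mbox{under $Q$, the letters in positions $(2n_k,kn_k]$ are independent}\\
\mbox{fair bits if $k$ is odd, and are all zero if $k$ is even.}
\end{array}
\end{equation}

{\it Choice of the sequence}. By Proposition~\ref{typical}, $Q$-almost every
$\alpha$ satisfies (\ref{typ}) for some $c$. Take any such $\alpha$. If
$n_k\le n\le n_{k+1}$ and $k^2\ge c$, then (\ref{compare}), (\ref{typ}) and
(\ref{scales}) give
$$
d_P(\alpha^n)\le k^2-\log Q(\alpha^n)-Km(\alpha^n)\le k^2+c
\le\sigma(n_k)\le\sigma(n).
$$
This proves (\ref{def}).

Now let $n=kn_k$. If $k$ is odd, then $Q(\alpha^n)\le2^{-(1-2/k)n}$ by
(\ref{runs}), and (\ref{typ}) and (\ref{K-Km}) give
$$
K(\alpha^n)\ge(1-2/k)n-O(\log n).
$$
If $k$ is even, then $\alpha^n$ has only zeros after position $2n_k$, by
(\ref{runs}) and because $Q(\alpha^n)>0$. So (\ref{K-upper}) gives
$$
K(\alpha^n)\le(2/k)n+O(\log n).
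$$
Since $0\le K(\alpha^n)\le n+O(1)$ for all $n$, we obtain (\ref{osc}).
$\bigtriangleup$

\section{Non-robustness of universal codes}\label{codes}

A {\it code} is a computable family of maps
$\phi_n:\{0,1\}^n\to\{0,1\}^*$, each of them uniquely decodable. Its
compression ratio on a word $x$ of length $n$ is
$\rho_\phi(x)=l(\phi_n(x))/n$. The code is {\it universal} if, for every
stationary ergodic measure, $\rho_\phi(\omega^n)$ tends almost surely to the
entropy of that measure. In Proposition~2 of \cite{Vyu03} the sequence is
chosen after the code. Here it can be chosen first.

\begin{proposition}\label{all-codes}
The sequence $\alpha$ in Theorem~\ref{thm} can be chosen so that every
universal code $\phi$ satisfies
$$
\limsup_{n\to\infty}\rho_\phi(\alpha^n)\ge1,\qquad
\liminf_{n\to\infty}\rho_\phi(\alpha^n)\le H\le\epsilon.
$$
\end{proposition}
{\it Proof}. The first inequality follows from (\ref{osc}), since
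$K(\alpha^n)\le l(\phi_n(\alpha^n))+O(\log n)$.

For the second we impose fewer conditions. For a set $S$ of indices, define
$Q_S$ in the same way as $Q$, but using only $B$ and the events $A_k$ with
$k\in S$. Then $Q_S(x)\le 2^{k^2}P(x)$ still holds whenever
$l(x)\le n_{k+1}$, and (\ref{runs}) holds for $k\in S$. So if $S$ contains
infinitely many numbers of each parity, then $Q_S$-almost every $\alpha$
satisfies (\ref{def}) and (\ref{osc}). If $S$ is finite, then $Q_S$ is
bounded by a constant multiple of $P$. In that case
$\rho_\phi(\omega^n)\to H$ holds $Q_S$-almost surely for each universal
$\phi$.

There are countably many universal codes $\phi^1,\phi^2,\dots$. Define
$k_1<k_2<\dots$ as follows. Given $S_j=\{k_1,\dots,k_{j-1}\}$, choose
$k_j\equiv j\pmod 2$ so large that the set
$$
E_j=\{\omega:\rho_{\phi^i}(\omega^{n_{k_j}})>H+1/j\mbox{ for some }i\le j\}
$$
has $Q_{S_j}(E_j)\le2^{-j}$. Put $S=\{k_1,k_2,\dots\}$. The conditions $A_k$
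with $k\ge k_j$ do not affect the first $n_{k_j}$ letters, so
$Q_S(E_j)=Q_{S_j}(E_j)$. By the Borel--Cantelli lemma, $Q_S$-almost every
$\alpha$ lies in only finitely many $E_j$, and this gives the second
inequality.
$\bigtriangleup$

\medskip
In the {\it block realization} of a code, a word $x$ is cut into blocks of a
fixed length $N$. Each block is encoded by $\phi_N$, and an incomplete last
block is copied. Let $\rho_{\phi,N}(x)$ be the length of the result divided
by $l(x)$.

\begin{proposition}\label{blocks}
For the same sequence $\alpha$ and every universal code $\phi$,
$$
\limsup_{n\to\infty}\rho_{\phi,N}(\alpha^n)\ge1\ \mbox{ for each }N,\qquad
\lim_{N\to\infty}\liminf_{n\to\infty}\rho_{\phi,N}(\alpha^n)=0.
$$
\end{proposition}
{\it Proof}. For fixed $N$ we have
$K(\alpha^n)\le n\rho_{\phi,N}(\alpha^n)+O(\log n)$, so (\ref{osc}) gives
the first claim. Let $n=kn_k$, where $k$ runs through the even elements of
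$S$. The proportion of blocks of $\alpha^n$ equal to $0^N$ tends to $1$, so
$\rho_{\phi,N}(\alpha^n)\to\rho_\phi(0^N)$. Finally, $\rho_\phi(0^N)\to0$ as
$N\to\infty$, by universality for the measure concentrated on $000\dots$.
$\bigtriangleup$

{\small
\section{Appendix}

We include proofs of the two classical facts used in Section~\ref{main}.

\medskip\noindent
{\bf Proof of Proposition~\ref{typical}}. For a positive integer $c$,
consider the words $x$ with $Q(x)<2^{-Km(x)-c}$, and let $W_c$ consist of
those having no proper prefix with this property. The words of $W_c$ are
pairwise incomparable, and hence so are their shortest monotone programs. By
Kraft's inequality,
$$
\sum_{x\in W_c}Q(x)\le2^{-c}\sum_{x\in W_c}2^{-Km(x)}\le2^{-c}.
$$
A sequence violating (\ref{typ}) has a prefix in $W_c$. So the sequences
violating it for every $c$ form a $Q$-null set.
$\bigtriangleup$

\medskip\noindent
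{\bf Stationary codings of independent variables}. Let
$Z=(Z_t)_{t\in\mathbb Z}$ be independent and identically distributed, let
$T$ be the shift, and let $X_t=f(T^tZ)$ for a measurable $f$. The process
$X$ is stationary because $Z$ is. A shift-invariant event for $X_1X_2\dots$
is a $T$-invariant event $E$ for $Z$. Approximate $E$, up to probability
$\gamma$, by an event $F$ depending on finitely many $Z_t$. Then $T^{-n}F$
also approximates $E$ up to $\gamma$, and it is independent of $F$ for large
$n$. Hence $|\Pr(E)-\Pr(E)^2|\le4\gamma$. As $\gamma>0$ is arbitrary,
$\Pr(E)$ is $0$ or $1$, and $X$ is ergodic.
$\bigtriangleup$

}

\end{document}
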